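\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
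\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title{Quotients of del Pezzo surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a del Pezzo surface $X$ over a field $\ka$ of characteristic zero. In a series of six papers Trepalin proved that $X/G$ is $\ka$-rational whenever it has a smooth $\ka$-point, apart from a short list of groups of order at most $8$, and that every group on the list does give a non-$\ka$-rational quotient. We give a short proof of this theorem, in all degrees and with all the examples, which uses no result of those papers. The main new tool is a numerical criterion: a surface of anticanonical volume greater than $4$ has a smooth model with $K^2\geqslant 5$, whatever its quotient singularities are.
\end{abstract}

\maketitle
\tableofcontents

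\section{Introduction}

Let $\ka$ be a field of characteristic zero. If $\ka$ is algebraically closed, Castelnuovo's criterion shows that every quotient of a rational surface by a finite group is rational. Over other fields this fails, and rationality is decided by a theorem of Iskovskikh.

\begin{theorem}[{\cite[Chapter 4]{Isk96}}]\label{ratcrit}
Let $S$ be a minimal smooth projective geometrically rational surface over $\ka$. Then $S$ is $\ka$-rational exactly when $S(\ka)\neq\varnothing$ and $K_S^2\geqslant5$.
\end{theorem}

Trepalin found all groups for which the quotient of a del Pezzo surface can fail the second condition. Our aim is a simpler proof of his result. We say that $G$ acts \emph{with isolated fixed points} if no nontrivial element of $G$ fixes a curve pointwise.

\begin{theorem}[{\cite[Theorem 1.8]{Tr19}}]\label{main}
Let $X$ be a del Pezzo surface of degree $d$ over $\ka$ and let $G\subset\Aut_\ka(X)$ be a finite group. Suppose that $X/G$ has a smooth $\ka$-point but is not $\ka$-rational. Then one of the following holds:
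\begin{enumerate}
\item $d\leqslant4$ and $G$ is trivial;
\item $d=4$, $|G|\in\{2,4\}$, and $G$ acts with isolated fixed points;
\item $d=3$, $G\cong\CG_3$, and $G$ acts with isolated fixed points;
\item $d=2$, $G\cong\CG_2$, $\CG_3$ or $\SG_3$, and $G$ acts with isolated fixed points;
\item $d=2$, either $|G|\in\{2,4\}$ or $G$ is non-abelian of order $8$, and exactly one nontrivial element, an involution, fixes a curve pointwise;
\item $d=1$, $G\cong\CG_2$ or $\CG_6$, and exactly one nontrivial element, the involution, fixes a curve pointwise;
\item $d=1$ and $G\cong\CG_3$.
\end{enumerate}
In addition, every curve fixed pointwise by a nontrivial element of $G$ is elliptic.

Conversely, in each item every degree and every group allowed there occurs for such a quotient over a suitable field.
\end{theorem}

The only earlier proof that we know of is the original one. It is spread over \cite{Tr14} (degrees $9$ and $6$), \cite{Tr16a} (conic bundles), \cite{Tr18a} (degrees $8$, $5$ and $4$), \cite{Tr16b} (degree $3$), \cite{Tr18b} (degree $2$) and \cite{Tr19} (degree $1$). It goes through the lists of automorphism groups. For a suitable normal subgroup $N$ it finds the singularities of $X/N$, resolves them, and looks for $(-1)$-curves to contract.

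We keep the induction on normal subgroups, and so we still distinguish cases. The computations on resolutions, however, give way to four general statements and a few explicit maps.
\begin{itemize}
\item If the anticanonical volume of $X/N$ exceeds $4$, then its singularities do not matter (Proposition~\ref{volume}). The volume is estimated by the Hurwitz formula alone.
\item With this criterion, one argument treats the groups generated by reflections in degrees $9$, $8$, $3$ and $2$, without listing them (Lemma~\ref{reflections}).
\item For abelian groups acting with determinant $1$ at their fixed points, the required birational maps are given by the eigenvectors in $H^0(-K_X)$ (Lemma~\ref{unimodular}). This covers five different actions.
\item The three difficult actions of $\AG_5$ reduce to a Sylow $2$-subgroup (Lemma~\ref{icosahedral}).
\end{itemize}
From the classification of automorphism groups in degrees $d\leqslant3$ we need one fact: a cubic surface with a non-solvable group is the Clebsch cubic. All the examples but one come from a single twisting construction, with no computations in Weyl groups. We do not reprove the further results of \cite{Tr19}, in which the rationality of $X$ is prescribed as well.

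Several ingredients come from Trepalin's papers. Besides the induction, these are the use of the Hurwitz formula, Lemma~\ref{toric} for toric surfaces, the count in Lemma~\ref{conic}, the use of reflection groups on $\Pro^2$ and of the four-nodal cubic, and the reductions by an involution in degrees $2$ and $1$. Most of the individual quotients below also appear there. Quotients of surfaces in $\Pro^3$ by reflection groups are studied in \cite{BS21}, and covers of the kind met in Lemma~\ref{unimodular} in \cite{Gao24}. The last step of Lemma~\ref{icosahedral} is an easy case of a theorem of Colliot-Th\'el\`ene \cite{CT17}, who also draws consequences for covers of coprime degrees. Bounding a volume on a ruled model is a standard device (see for instance \cite{Ji13}), but we have not found Proposition~\ref{volume} in the literature.

Section 2 collects standard facts, and Section 3 proves the four statements above. Sections 4--8 treat the degrees in decreasing order. Section 9 contains the examples, and Section 10 deduces Theorem~\ref{main}.

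\begin{notation}
We put $\Gamma=\Gal(\kka/\ka)$ and $\XX=X\otimes\kka$. Points, curves and coordinates are taken over $\kka$ unless stated otherwise. The word \emph{invariant}, when no group is indicated, refers to $G\times\Gamma$, and $\rho(X)^G$ is the rank of the invariant part of $\Pic(\XX)$. We write $\CG_n$ and $\DG_n$ for the cyclic and dihedral groups of order $n$, and $\SG_n$ and $\AG_n$ for the symmetric and alternating groups. Finally, $\omega$ is a primitive cube root of unity and $\ii^2=-1$.
\end{notation}

\section{Preliminaries}

We use freely the equations of del Pezzo surfaces and the configurations of their lines, as described in \cite[Chapters 8 and 9]{Dol12}.

\begin{definition}
A \emph{$G$-surface} is a geometrically rational projective surface over $\ka$, with at most quotient singularities and with a faithful action of a finite group $G$. It is \emph{good} if it is $G$-equivariantly birational over $\ka$ to a smooth $G$-surface $S$ with $K_S^2\geqslant5$. For $N\lhd G$ we always regard $X/N$ as a $G/N$-surface.
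\end{definition}

\begin{theorem}[{\cite[Theorem 1]{Isk79}}]\label{mmp}
Every smooth $G$-surface has an equivariant birational morphism onto a smooth $G$-surface $S$ which is either a del Pezzo surface with $\rho(S)^G=1$ or an equivariant conic bundle with $\rho(S)^G=2$.
\end{theorem}

We call $S$ a \emph{minimal model}. A conic bundle with $n$ singular fibres has $K^2=8-n$.

Contractions increase $K^2$, and by the Lang--Nishimura lemma a smooth $\ka$-point gives a $\ka$-point on every projective model. So by Theorem~\ref{ratcrit} \emph{a good surface with a smooth $\ka$-point is $\ka$-rational}.

The group $H^1(\Gamma,\Pic\overline Z)$ is a birational invariant of a smooth projective geometrically rational surface $Z$, see \cite{Man74}. Hence it vanishes if $Z$ is $\ka$-rational. It also vanishes if $Z$ is good, because $Z$ then becomes rational over $\ka(Z)$, and this extension does not change the image of the Galois group in $\Aut(\Pic\overline Z)$.

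\begin{remark}\label{explicit}
Let $N\lhd G$. Suppose that some linear systems on $\XX$, permuted by $G\times\Gamma$, define an $N$-invariant map of degree $|N|$ onto a surface $Z$ in a product of projective spaces. Then $G/N\times\Gamma$ acts on $Z$, so $Z$ descends to $\ka$ and is equivariantly birational to $X/N$. All explicit quotient maps below are understood in this way.
\end{remark}

\begin{lemma}\label{toric}
A $G$-surface $X$ is good if $\XX$ is toric, or if $\XX$ is an irreducible surface of tridegree $(1,1,1)$ in $(\Pro^1)^3$.
\end{lemma}

\begin{proof}
Minimal resolutions and contractions preserve the property of being toric. A toric del Pezzo surface has $K^2\geqslant6$, and a toric conic bundle has at most two singular fibres. A surface of tridegree $(1,1,1)$ is the blowup of $\Pro^1\times\Pro^1$ in a subscheme of length $2$, so its minimal resolution has $K^2=6$.
\end{proof}

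In particular, $X/N$ is good if $\XX$ is toric and $N$ lies in its torus.

Recall that a finite subgroup $H\subset\mathrm{PGL}_2(\kka)$ is cyclic, dihedral, $\AG_4$, $\SG_4$ or $\AG_5$. The map $\Pro^1\to\Pro^1/H$ has two branch points if $H\neq1$ is cyclic, and three if $H$ is not cyclic.

\begin{lemma}\label{conic}
Let $X\to B$ be a $G$-equivariant conic bundle with $n\leqslant4$ singular fibres, and let $H$ be the image of $G$ in $\Aut(B)$. If $X/G$ is not good, then $n=4$ and $H$ is trivial, $\CG_2$ or $\CG_2^2$.
\end{lemma}

\begin{proof}
The map $X/G\to B/H$ is a smooth $\Pro^1$-fibration away from the branch points of $B\to B/H$ and the images of the singular fibres. So a relatively minimal model of its resolution has at most $b+\lfloor n/|H|\rfloor$ singular fibres, where $b\in\{0,2,3\}$ is the number of branch points. This number is at most $3$ outside the stated cases.
\end{proof}

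We also need two facts about groups.

\begin{theorem}\label{groups}
\textup{(i)} \textup{\cite[Chapter V]{Bl17}} In suitable coordinates, a subgroup of odd order in $\mathrm{PGL}_3(\kka)$ has a normal diagonal subgroup of index $1$ or $3$.

\textup{(ii)} \textup{\cite[Section 9.5]{Dol12}} The automorphism group of a smooth cubic surface over $\kka$ is solvable, unless the surface is the Clebsch cubic $\sum_{i=1}^5x_i=\sum_{i=1}^5x_i^3=0$, whose group is $\SG_5$.
\end{theorem}

\section{Quotients by normal subgroups}

We begin with the numerical criterion.

\begin{proposition}\label{volume}
Let $Y$ be a $G$-surface. Suppose that $-K_Y\equiv M+D$, where $D$ is an effective $\Q$-divisor and $M$ is an invariant nef $\Q$-divisor class with $M^2>4$. Then $Y$ is good.
\end{proposition}

\begin{proof}
The hypothesis passes to the minimal resolution $\pi\colon\widetilde Y\to Y$, because $\pi^*K_Y-K_{\widetilde Y}$ is effective. It then passes to a minimal model $S$, because push-forward keeps $M$ nef and does not decrease $M^2$. If $S$ is a del Pezzo surface, then $K_S^2-M^2=D\cdot(M-K_S)\geqslant0$, and we are done.

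Suppose that $S$ is a conic bundle with fibre $F$ and $K_S^2\leqslant4$. No section is invariant, since otherwise the components of singular fibres meeting it would give $\rho(S)^G\geqslant3$. Over $\kka$, contract one component of each singular fibre so as to obtain a Hirzebruch surface $\F_m$ with $m$ as small as possible.

Assume that $m>0$. Then all the blown-up points lie on the negative section $C$, as otherwise an elementary transformation would lower $m$. Any other section has class $C+jF$ with $j\geqslant m$. It has square $2j-m$ and passes through at most $j-m$ of these points. Thus $C$ gives the only negative section of $\overline S$, which is therefore invariant. This is impossible, so $m=0$.

The second ruling of $\F_0$ gives a nef class $\sigma$ on $\overline S$ with $\sigma\cdot F=1$ and $-K_S\cdot\sigma=2$. Write $M\equiv-aK_S+bF$. Then $2a=M\cdot F\geqslant0$, and $D\cdot\sigma\geqslant0$ gives $b\leqslant2-2a$. Hence
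$$
M^2=a^2K_S^2+4ab\leqslant4a^2+4a(2-2a)=4-4(a-1)^2\leqslant4,
$$
a contradiction.
\end{proof}

In the rest of this section $X$ is a del Pezzo $G$-surface of degree $d$.

\begin{corollary}\label{hurwitz}
Let $N\lhd G$. Suppose that the ramification divisor $R$ of $X\to X/N$ contains an effective divisor of class $-rK_X$, and that $d(1+r)^2>4|N|$. Then $X/N$ is good.
\end{corollary}

\begin{proof}
The class $-K_{X/N}$ pulls back to $-K_X+R$. Take for $M$ the class that pulls back to $-(1+r)K_X$. Its square is $d(1+r)^2/|N|$.
\end{proof}

Now let $\XX$ be $\Pro^2$, or a quadric or cubic $f=0$ in $\Pro^3$, or a surface $t^2=f(x,y,z)$ of degree $2$. We call an automorphism of $\XX$ a \emph{reflection} if it is induced by a pseudo-reflection of the coordinates of weight one, with $t$ unchanged in the last case. Such a pseudo-reflection preserves $f$, since $f$ does not vanish on its mirror.

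\begin{lemma}\label{reflections}
Suppose that $G$ contains a reflection, and more than one if $d=2$. Let $N\lhd G$ be generated by the reflections in $G$. Then $X/N$ is good.
\end{lemma}

\begin{proof}
The corresponding pseudo-reflections generate a linear group $W$. It is finite, since its projective image and its group of determinants are finite. By the Chevalley--Shephard--Todd theorem \cite{ST54}, its invariants form a polynomial ring $\kka[u_1,u_2,\dots]$, its order is $\prod\deg u_i$, and it contains $\sum(\deg u_i-1)$ pseudo-reflections. The surface $\XX/N$ is the $\operatorname{Proj}$ of
$$
\kka[u_1,u_2,u_3],\qquad \kka[u_1,\dots,u_4]/(f)\qquad\text{or}\qquad\kka[u_1,u_2,u_3,t]/(t^2-f).
$$
The first is a weighted projective plane, and hence toric. So are the others if $f$ involves some $u_i$ of degree $\deg f$, because this $u_i$ can be eliminated. That always happens for a quadric, which would otherwise be a cone. Assume that it does not happen, and let $U$ be the common zero space of the linear $u_i$.

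If $f$ is a cubic, it vanishes on $U$, so $\dim U\leqslant2$. If $f$ is a quartic and $\dim U=3$, then $f$ is a quadratic form in the $u_i$ of degree $2$. There are three of these, as otherwise the curve $f=0$ would be singular at their common zeros. Then $\XX/N$ is a normal quadric, which is toric.

There remains the case $d\in\{2,3\}$ and $\dim U\leqslant2$. Here all the $u_i$ are linear except possibly two, of degrees $a$ and $b$, and $|N|=ab>1$. Each mirror cuts out an anticanonical curve, whose multiplicity in $R$ is the number of pseudo-reflections with this mirror. So we may take $r=a+b-2$ in Corollary~\ref{hurwitz}. The corollary applies, because
$$
(a+b-1)^2-2ab=(a-1)^2+(b-1)^2-1\geqslant0,
$$
with equality only for $|N|=2$.
\end{proof}

We call a group of automorphisms \emph{unimodular} if each of its nontrivial elements has determinant $1$ on the tangent space at each of its fixed points. These points are then isolated.

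\begin{lemma}\label{unimodular}
Let $N\lhd G$ be abelian and unimodular.

\textup{(i)} If $d=|N|$, then $X/N$ is equivariantly birational to a smooth surface $X'$ with $K_{X'}^2=d$. The map $X\dashrightarrow X'$ contracts only the zero divisors of the one-dimensional eigenspaces of $N$ in $H^0(-K_{\XX})$. If $N\cong\CG_3$ or $\CG_2^2$, then $X'$ is a del Pezzo surface.

\textup{(ii)} If $d=2|N|\geqslant6$, then $X/N$ is good.
\end{lemma}

\begin{proof}
The surface $Y=X/N$ has Du Val singularities, $-K_Y$ is ample, and $K_Y^2=e$, where $e=d/|N|$. Let $\widetilde Y$ be its minimal resolution.

Let $1\neq g\in N$. The holomorphic Lefschetz formula \cite{AB68} has the same local terms for $\mathcal O(-K_X)$ as for $\mathcal O_X$. Hence $g$ has a fixed point, and its trace on the $(d+1)$-dimensional space $H^0(-K_{\XX})$ is $1$. So each nontrivial character $\chi$ of $N$ occurs in this space with multiplicity $e$. The divisor of a general $\chi$-eigenvector is the pull-back of a curve on $Y$ numerically equivalent to $-K_Y$. Let $C_\chi$ be the proper transform of this curve on $\widetilde Y$.

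A $\chi$-eigenvector vanishes at the fixed points of every $g$ with $\chi(g)\neq1$. A group is not the union of two proper subgroups, so any two of our curves on $Y$ pass through a common singular point. Therefore
$$
-K_{\widetilde Y}\cdot C_\chi=e,\qquad C_\chi\cdot C_\psi<e
$$
for all nontrivial $\chi$ and $\psi$, equal or not.

(i) For $e=1$ the curves $C_\chi$ are integral, so they are $d-1$ disjoint $(-1)$-curves. They form an invariant set, and we contract it to obtain $X'$. This is a del Pezzo surface if every $(-2)$-curve on $\widetilde Y$ meets some $C_\chi$. That is clear for $N\cong\CG_2^2$, where all singular points are nodes. For $N\cong\CG_3$ the Lefschetz formula gives three fixed points. The divisors of the two eigenvectors have intersection number $3$, so they cross transversally at these points. Hence the two curves $C_\chi$ meet different components of each $A_2$-chain.

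(ii) Let $e=2$. A curve of anticanonical degree $1$ on $\widetilde Y$ has odd square, which is negative by the Hodge index theorem. Such a curve does not move, so $C_\chi$ is integral. Its square is even, nonnegative and less than $2$. Thus $C_\chi$ is a fibre of a $\Pro^1$-fibration. Different characters give different fibrations, so $C_\chi\cdot C_\psi=1$ for $\chi\neq\psi$. These fibrations map $\widetilde Y$ birationally onto $\Pro^1\times\Pro^1$ if $|N|=3$, and onto a surface of tridegree $(1,1,1)$ if $|N|=4$.
\end{proof}

\begin{lemma}\label{icosahedral}
Let $G\cong\AG_5$, and let $\XX$ be either the Clebsch cubic or $\Pro^1\times\Pro^1$ with $G$ acting faithfully on both factors. Let $V\subset G$ be a Sylow $2$-subgroup. If $X/V$ is good, then so is $X/G$.
\end{lemma}

\begin{proof}
On the Clebsch cubic $G$ has exactly two orbits of six lines, and each consists of disjoint lines. Let $\Gamma_0\subset\Gamma$ be the subgroup of index at most $2$ that preserves each of these orbits, or each of the two rulings. Let $Z$ be the minimal resolution of $X/G$. We first show that $\Gamma_0$ acts trivially on $\Pic\overline Z$.

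For the cubic, contracting one orbit gives a morphism
$$
\XX/G\to\Pro^2/G=\Pro(2,6,10)\cong\Pro(1,3,5)
$$
that contracts a single curve. The minimal resolution $P$ of $\Pro(1,3,5)$ has two non-isomorphic exceptional chains, and the transform of the unique curve of degree $1$ meets just one end of each. So $\Gamma_0$ acts trivially on $\Pic P$. The exceptional locus of $\overline Z\to P$ contains only one $(-1)$-curve. Hence this morphism is a sequence of blowups, each centred on the preceding exceptional curve, and $\Gamma_0$ preserves all its exceptional curves.

For $\Pro^1\times\Pro^1$, a projection gives a fibration $\overline Z\to\Pro^1/G$ with three singular fibres. Each is a chain with a unique $(-1)$-curve, and these curves have multiplicities $2$, $3$ and $5$. So any $\gamma\in\Gamma_0$ preserves each chain. One neighbour of the $(-1)$-curve is a $(-2)$-curve. If $\gamma$ reverses the chain, then both are, so the chain is $(-2,-1,-2)$ and the multiplicity is $2$. In that case $\gamma$ swaps the ends $E$, $E'$ of this chain and preserves all other components of singular fibres. For a section $\sigma$, the class $\sigma-\gamma\sigma$ then equals $\pm(E-E')/2$ modulo the fibre, so its square is $-1$. But this square is the even number $2\sigma^2-2\sigma\cdot\gamma\sigma$. Thus $\gamma$ preserves all the components, which together with $K_Z$ span $\Pic\overline Z\otimes\Q$.

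It follows that $H^1(\Gamma,\Pic\overline Z)$ is killed by $2$. Some smooth model $Z'$ of $X/V$ has a morphism $h\colon Z'\to Z$ of degree $15$. Since $h_*h^*=15$ and $H^1(\Gamma,\Pic\overline{Z'})=0$, our group is also killed by $15$, so it vanishes. For a minimal model $S$ of $Z$, the $\CG_2$-lattice $\Pic\overline S$ is therefore a sum of copies of $\Z$ and $\Z[\CG_2]$. Its rank is at most $2\rho(S)\leqslant4$, so $K_S^2\geqslant6$.
\end{proof}

\section{Surfaces of degree $5$ and higher}

\begin{proposition}\label{high}
If a $G$-surface $X$ is good, then so is $X/G$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Let $G\neq1$. It suffices to find a nontrivial $N\lhd G$ with $X/N$ good. We may assume that $X$ is a minimal model with $K_X^2\geqslant5$. Conic bundles are covered by Lemma~\ref{conic}, so let $X$ be a del Pezzo surface with $\rho(X)^G=1$. This excludes $\F_1$ and degree $7$, where there is an invariant line.

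\emph{The plane.} An involution is a reflection, so Lemma~\ref{reflections} applies if $|G|$ is even. If $|G|$ is odd, then by Theorem~\ref{groups}(i) some nontrivial normal subgroup is diagonalizable, and Lemma~\ref{toric} applies.

\emph{The quadric.} An involution swapping the rulings is a reflection, so we may assume that there is none. Then the subgroup $G_0$ preserving both rulings is nontrivial. Let $K_1$ and $K_2$ be the kernels of its actions on the two factors. The group $K_1\times K_2$ is normal in $G$, and the quotient of $\XX$ by it is $\Pro^1\times\Pro^1$. So we may assume that $K_1=K_2=1$.

Now $G_0\subset\mathrm{PGL}_2(\kka)$. Either $G_0\cong\AG_5$, or $G_0$ has a nontrivial characteristic subgroup $N$ that is cyclic or $\CG_2^2$. A cyclic $N$ lies in a torus. If $N\cong\CG_2^2$, its involutions have isolated fixed points, and Lemma~\ref{unimodular}(ii) applies. If $G_0\cong\AG_5$, then $G=G_0$, because both $\SG_5$ and $\AG_5\times\CG_2$ have involutions outside $\AG_5$. We conclude by Lemma~\ref{icosahedral} and induction.

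For degrees $6$ and $5$ we observe that a group of rotations of an anticanonical cycle of lines is unimodular. Indeed, its nontrivial elements have no fixed points on the cycle. They also preserve the $2$-form with poles along the cycle, since the double residues of this form at the nodes, taken in the direction of the cycle, are all equal.

\emph{Degree $6$.} The group $\Aut(\XX)$ is an extension by the torus of the group $\DG_{12}$ of the hexagon of lines. By Lemma~\ref{toric} we may assume that $G$ embeds in $\DG_{12}$. If $G$ contains a rotation of order $3$, Lemma~\ref{unimodular}(ii) applies. Otherwise $\Gamma$ induces such a rotation, since no pair of opposite sides is invariant. The group $G$ commutes with it, so $G$ is generated by the half-turn. This involution has four fixed points, and $X/G$ is Cayley's four-nodal cubic. The six lines joining the nodes become disjoint $(-1)$-curves on the minimal resolution, and contracting them gives $K^2=9$.

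\emph{Degree $5$.} The group $\Aut(\XX)\cong\SG_5$ permutes the five conic classes, which form a basis of $\Pic\XX\otimes\Q$. The group $G\times\Gamma$ is transitive on them, and hence so is its normal subgroup $G$. Thus $G$ has a normal subgroup $N\cong\CG_5$ or $\AG_5$. The first rotates a pentagon of lines, and Lemma~\ref{unimodular}(i) applies.

For the second, view $\XX$ as the blowup of the points $(\pm1:\pm1:1)$. The double transposition $\diag(-1,1,1)$ fixes pointwise a line missing these points, which has anticanonical degree $3$. The fifteen involutions of $\AG_5$ thus give a part of $R$ of degree $45$. Its class is $\AG_5$-invariant, so it is $-9K_X$. Corollary~\ref{hurwitz} applies, since $5\cdot10^2>4\cdot60$.
\end{proof}

From now on, \emph{to prove that $X/G$ is good it is enough to find $N\lhd G$ with $X/N$ good}. In Sections 5--8, $X$ is a del Pezzo $G$-surface of the degree named in the title.

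\section{Del Pezzo surfaces of degree $4$}

The surface $\XX$ is given by $\sum x_i^2=\sum a_ix_i^2=0$ in $\Pro^4$, with distinct $a_1,\dots,a_5$. Automorphisms act on the pencil of quadrics through $\XX$ and permute its five singular members, which have rank $4$. The kernel of this action is the group $E\cong\CG_2^4$ of sign changes, which is simply transitive on the sixteen lines. Its nontrivial elements are the five changes $\iota_i$ of one sign and the ten changes $\iota_{ij}$ of two signs. The former fix the elliptic curves $x_i=0$ pointwise, and the latter have isolated fixed points.

\begin{proposition}\label{DP4}
If $X/G$ is not good, then $|G|\in\{1,2,4\}$ and $G$ acts with isolated fixed points.
\end{proposition}

\begin{lemma}\label{DP4prime}
Let $g\in G\setminus E$ have prime order $p$. If $N=\langle g\rangle$ is normal in $G$, then $X/G$ is good. If $p=2$, then in any case $g$ fixes a conic pointwise.
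\end{lemma}

\begin{proof}
Lift $g$ to a matrix of order $p$.

Let $p=2$. The pencil is spanned by quadrics $Q_\pm$ with $gQ_\pm=\pm Q_\pm$. The form $Q_-$ is a pairing between the two eigenspaces of $g$. As a quadric it has rank at least $4$, so these spaces have dimensions $3$ and $2$. Hence $g$ fixes a plane pointwise, and this plane meets $\XX$ in a conic. The two projections map $\XX$ with degree $2$ onto the surface $Q_-=0$ in $\Pro^2\times\Pro^1$, which is $\F_1$.

Let $p=3$. We may assume that $g$ permutes $x_1,x_2,x_3$ cyclically, up to scalars. The quadrics of the pencil that omit $x_5$ and $x_4$ are eigenvectors with distinct eigenvalues, and rescaling $g$ makes these $\omega$ and $\omega^2$. So the equations are
$$
x_4^2=ay_0y_1+by_2^2,\qquad x_5^2=a'y_0y_2+b'y_1^2,\qquad aa'bb'\neq0,
$$
where $gy_j=\omega^jy_j$. The two-dimensional eigenspaces of $g$ define the map $\bigl((x_4:y_2),(x_5:y_1)\bigr)$ to $\Pro^1\times\Pro^1$. It has degree $3$, since its value determines $(y_1/y_2)^3$, and $y_1/y_2$ then determines the point.

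Let $p=5$. Then $g$ preserves one of the sixteen lines. It preserves only one, since it commutes with no nontrivial element of $E$. This line is invariant, and contracting it shows that $X$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP4}]
We use induction on $|G|$. Suppose that $G$ contains exactly $s\geqslant1$ of the $\iota_i$. They generate a normal subgroup of order at most $2^s$, and $(1+s)^2>2^s$ for $1\leqslant s\leqslant5$. So Corollary~\ref{hurwitz} applies with $r=s$.

Otherwise, since $\iota_{12}\iota_{34}=\iota_5$, the group $N=G\cap E$ is trivial, $\langle\iota_{12}\rangle$ or $\langle\iota_{12},\iota_{13}\rangle$ up to renumbering. The group $H=G/N\subset\mathrm{PGL}_2(\kka)$ preserves a set of five points of $\Pro^1$.

Let $N=1$. All orbits of $\CG_2^2$ on $\Pro^1$ have even length, so $G$ contains no $\CG_2^2$ and is cyclic or dihedral. If $G\neq1$, Lemma~\ref{DP4prime} applies.

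In the other two cases $H$ preserves a triple of points, so $H\subset\SG_3$. Let $|N|=2$. If $3$ divides $|G|$, then $G$ has a normal subgroup of order $3$, and Lemma~\ref{DP4prime} applies. The lemma also applies if $G\cong\CG_2^2$. Otherwise $G$ is cyclic of order $2$ or $4$ with involution $\iota_{12}$, so it acts with isolated fixed points.

Let $|N|=4$ and $H\neq1$. By Lemma~\ref{unimodular}(i), $X/N$ is $H$-birational to a del Pezzo surface $X'$ of degree $4$. By induction $X'/H$ is good if $|H|$ is $3$ or $6$. If $|H|=2$, then $H$ swaps two of the indices $1,2,3$, so $G\cong\DG_8$. Hence $G$ has an involution outside $E$, which fixes a conic pointwise. This conic is not contracted on $X'$, since only the elliptic curves $x_i=0$ with $i\leqslant3$ are contracted. So $H$ fixes a curve on $X'$ pointwise, and $X'/H$ is again good by induction.
\end{proof}

\section{Del Pezzo surfaces of degree $3$}

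Let $\XX$ be the cubic $f(x,y,z,t)=0$. The group $G$ acts linearly on $H^0(-K_X)$, so its abelian subgroups are diagonalizable. Here and in Section 7 we use the following consequence of smoothness at the coordinate points: a nonsingular form of degree $n$ contains, for each $i$, a monomial $x_i^{n-1}x_j$, possibly with $j=i$.

\begin{proposition}\label{DP3}
If $X/G$ is not good, then $G$ is trivial or generated by $\diag(1,1,\omega,\omega^2)$ in suitable coordinates, and it acts with isolated fixed points.
\end{proposition}

\begin{lemma}\label{DP3three}
If $g=\diag(1,1,\omega,\omega^2)$ preserves $\XX$, then after scaling the coordinates
$$
f=c(x,y)+zt\,l(x,y)+z^3+t^3.
$$
The group $\langle g\rangle$ is unimodular, and $g$ is not the cube of an automorphism.
\end{lemma}

\begin{proof}
If $gf=\omega f$, then $f=zq(x,y)+t^2l(x,y)+az^2t$, which is singular where $z=t=q=0$. The case $gf=\omega^2f$ is symmetric. So $gf=f$, and $f$ has the stated form. The fixed points are given by $z=t=c=0$, and $z,t$ are local coordinates there. An automorphism commuting with $g$ multiplies $z^3$ and $t^3$ by the same scalar, so its cube preserves $z/t$, whereas $g$ does not.
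\end{proof}

\begin{proof}[Proof of Proposition \ref{DP3}]
We use induction on $|G|$. By Lemma~\ref{reflections} we may assume that $G\neq1$ contains no reflections. Transpositions act on the Clebsch cubic as reflections. So if $G$ is not solvable, then $G\cong\AG_5$ by Theorem~\ref{groups}(ii), and we conclude by Lemma~\ref{icosahedral} and induction. Otherwise a minimal normal subgroup $N$ is an elementary abelian $p$-group, which we take to be diagonal.

Let $p\geqslant5$. After twisting the linear action of $N$ by a character, $N$ preserves $f$. The set of characters of the coordinates is then stable under $\chi\mapsto\chi^{-2}$. So $-2$ has order at most $4$ modulo $p$. This forces $p=5$ and $f=x^2y+y^2z+z^2t+t^2x$, up to permuting and scaling the coordinates. The only coordinate lines on $\XX$ are the disjoint lines $x=z=0$ and $y=t=0$. They form an invariant pair, so $X$ is good.

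Let $p\leqslant3$. As $N$ contains no reflections, it is a proper subgroup of $\mu_p^4/\mu_p$. If $|N|=p^2$, it is defined by a relation $\prod\lambda_i^{a_i}=1$, where $\sum a_i\equiv0$ and all $a_i\not\equiv0$ modulo $p$. Up to the order of the coordinates, this gives
\begin{equation}\label{ranktwo}
N=\{\diag(\lambda_1,\dots,\lambda_4)\in\mu_p^4:\ \lambda_1\lambda_2=\lambda_3\lambda_4\}/\mu_p .
\end{equation}
So there are four cases.

\emph{(a) $|N|=p$, with two eigenspaces of dimension $2$.} The two projections give a map $\XX\dashrightarrow\Pro^1\times\Pro^1$ whose fibres lie on lines. Its degree is at most $3$ and is divisible by $p$, so it equals $p$.

\emph{(b) $N=\langle\diag(1,1,\omega,\omega^2)\rangle$.} By Lemmas~\ref{DP3three} and~\ref{unimodular}(i), $X/N$ is equivariantly birational to a smooth cubic. By induction $X/G$ is good unless $G=N$ or $|G|=9$. In the latter case $G$ is not cyclic, by Lemma~\ref{DP3three}, so it has the form \eqref{ranktwo}. It contains $\diag(1,\omega,1,\omega)$, and case (a) applies.

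\emph{(c) $|N|=4$.} The coordinates have four distinct characters, so $f$ has the same character as one of them, say $t$. After scaling,
$$
f=t^3+t(x^2+y^2+z^2)+axyz,\qquad a\neq0.
$$
The functions $u=yz/xt$, $v=zx/yt$, $w=xy/zt$ generate $\kka(\Pro^3)^N$. They map $\XX/N$ birationally onto the surface $1+uv+vw+wu+auvw=0$ of tridegree $(1,1,1)$.

\emph{(d) $|N|=9$.} Lemma~\ref{DP3three}, applied to $\diag(1,1,\omega,\omega^2)$ and $\diag(\omega,\omega^2,1,1)$, gives $f=x^3+y^3+z^3+t^3$. The group $G\times\Gamma$ permutes the coordinates up to scalars and preserves the partition $\{x,y\},\{z,t\}$. The diagonal part of $G$ is $N$, since there are no reflections. So $G/N\subset\DG_8$. By minimality this group acts irreducibly on $N\cong(\Z/3)^2$, so it has an element of order $4$. Therefore it contains the centre $\langle(x\,y)(z\,t)\rangle$ of $\DG_8$.

Let $N'\lhd G$ be the preimage of this centre, a group of order $18$. An involution in $N'$ has the form $(\alpha y:\beta x:\gamma t:\delta z)$, with coefficients in $\mu_3$ and $\alpha\beta=\gamma\delta$. So the map
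$$
\bigl((xy:zt),\,(x^3-y^3:z^3-t^3)\bigr)
$$
to $\Pro^1\times\Pro^1$ is $N'$-invariant. A general value of this map confines $(x^3:y^3:z^3:t^3)$ to the intersection of a conic and a line in a plane. Over each of the two resulting points, $9$ of the $27$ points of $\XX$ have the given value of $xy/zt$. So the degree is $18$, and $X/N'$ is good.
\end{proof}

\section{Del Pezzo surfaces of degree $2$}

Let $\XX$ be given by $t^2=f(x,y,z)$ in $\Pro(1,1,1,2)$, where $f=0$ is a smooth quartic.

\begin{proposition}\label{DP2}
If $X/G$ is not good, then $G$ is as in item \textup{(1)}, \textup{(4)} or \textup{(5)} of Theorem~\textup{\ref{main}}, and all pointwise fixed curves are elliptic.
\end{proposition}

The quotient by the central involution $t\mapsto-t$ is $\Pro^2$. So we assume that $G$ does not contain it, and then $G$ embeds in $\mathrm{PGL}_3(\kka)$. A nontrivial element fixing a curve pointwise acts on $x,y,z$ by a pseudo-reflection and sends $t$ to $\pm t$. The sign is $+$, since $t$ does not vanish on the curve. Thus such elements are exactly the reflections. Their fixed curves are smooth members of $|-K_X|$, and hence elliptic.

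An involution $g\in G$ acts on $\Pro^2$ as $\diag(-1,-1,1)$ in suitable coordinates, and then
$$
f=z^4+q(x,y)z^2+h(x,y),\qquad h\neq0.
$$
An element of $G$ commuting with $g$ can be written as a pair $(A,\varepsilon)$: it acts on $(x,y)$ by $A\in\mathrm{GL}_2(\kka)$, fixes $z$, and multiplies $t$ by $\varepsilon=\pm1$. It is determined by $A$. The pair $(A,1)$ is a reflection if $A=-I$ or if $A$ is a pseudo-reflection.

\begin{lemma}\label{DP2one}
If $G$ contains exactly one reflection and $X/G$ is not good, then $|G|\in\{2,4\}$ or $G$ is non-abelian of order $8$.
\end{lemma}

\begin{proof}
The reflection is a central involution $g=(-I,1)$. Let $N$ be the kernel of the action of $G$ on the line with coordinates $(x:y)$. It consists of pairs $(\lambda I,\varepsilon)$ with $\lambda^4=1$. The pair $(\ii I,-1)$ is the reflection $z\mapsto-\ii z$. So if $N\neq\langle g\rangle$, then $N$ is generated by $(\ii I,1)$ and $q=0$. In that case the map $\bigl((x:y),(t:z^2)\bigr)$ is $N$-invariant of degree $4$, and $X/N$ is good.

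Hence $N=\langle g\rangle$, and $\XX/N$ is the surface $t^2=w^2+qw+h$, where $w=z^2$. Blowing up the two points $x=y=0$ makes it a conic bundle, with singular fibres over the four distinct roots of $q^2-4h$. By Lemma~\ref{conic}, $G/N$ is trivial, $\CG_2$ or $\CG_2^2$. In the last case $G$ is non-abelian, since a finite abelian subgroup of $\mathrm{GL}_2(\kka)$ has cyclic image in $\mathrm{PGL}_2(\kka)$.
\end{proof}

\begin{lemma}\label{DP2none}
If $G$ contains no reflections and $X/G$ is not good, then $G$ is trivial, $\CG_2$, $\CG_3$ or $\SG_3$.
\end{lemma}

\begin{proof}
On a subgroup of order $4$, the character $\varepsilon$ would have an involution in its kernel, and this involution would be a reflection. So $4$ does not divide $|G|$, and $G$ has a normal subgroup of odd order and of index at most $2$. That subgroup is solvable by Theorem~\ref{groups}(i). If $|G|>2$, we obtain a nontrivial normal elementary abelian $p$-subgroup $N$ with $p$ odd.

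The group $N$ acts linearly on $H^0(-K_X)$, so it is diagonalizable. A nontrivial element of odd order with a double eigenvalue is a reflection. Hence $|N|=p$, and $x,y,z$ have distinct characters. After a twist by a character, $N$ preserves $f$ and $t$. The set of the three characters is then stable under $\chi\mapsto\chi^{-3}$. So either $p=3$, or $-3$ has order at most $3$ modulo $p$ and $p=7$.

If $p=7$, we may assume that the characters are $\chi,\chi^4,\chi^2$ and that $f=x^3y+y^3z+z^3x$. The functions
$$
u=\frac{yz^2}{xt},\qquad v=\frac{zx^2}{yt},\qquad w=\frac{xy^2}{zt}
$$
are $N$-invariant and generate a subgroup of index $7$ among the Laurent monomials of degree zero. The group $G\times\Gamma$ permutes them up to scalars. They map $\XX/N$ birationally onto the quadric $uv+vw+wu=1$, so $X/N$ is good.

If $p=3$, then $N=\langle\diag(\omega,\omega^2,1)\rangle$, and after scaling
$$
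f=z^4+az^2xy+bx^2y^2+z(x^3+y^3),\qquad b\neq0.
$$
The group $G$ permutes the coordinate points and fixes $(0:0:1)$, the only one off the quartic. A diagonal element $\diag(\lambda,\mu,1)$ of $G$ satisfies $\lambda^3=\mu^3=\lambda^2\mu^2=1$, so it lies in $N$. Thus $G$ is $\CG_3$ or $\SG_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DP2}]
By Lemma~\ref{reflections}, $G$ contains at most one reflection. Now apply Lemmas~\ref{DP2one} and~\ref{DP2none}.
\end{proof}

\section{Del Pezzo surfaces of degree $1$}

Let $\XX$ be given by $t^2=z^3+f_4(x,y)z+f_6(x,y)$ in $\Pro(1,1,2,3)$. Smoothness gives $f_6\neq0$. The coordinates $z$ and $t$ are unique up to scalars. So every automorphism is, in a unique way, a linear substitution in $x,y$ that fixes $z$ and $t$. Thus $G\subset\mathrm{GL}_2(\kka)$.

\begin{proposition}\label{DP1}
If $X/G$ is not good, then $G$ is as in item \textup{(1)}, \textup{(6)} or \textup{(7)} of Theorem~\textup{\ref{main}}, and all pointwise fixed curves are elliptic.
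\end{proposition}

\begin{proof}
A scalar in $G$ is a sixth root of unity. The scalar $-1$ fixes the curve $t=0$ pointwise, and the scalar $\omega$ fixes the curve $z=0$. Corollary~\ref{hurwitz} applies to the subgroups they generate, with $r=3$ and $r=4$. So $G$ embeds in $\mathrm{PGL}_2(\kka)$, that is, it acts faithfully on the pencil $|-K_X|$. A pointwise fixed curve is therefore a smooth member of this pencil, and is elliptic. Any subgroup $\CG_2^2$ of $\mathrm{GL}_2(\kka)$ contains $-1$, so $G$ is cyclic, or dihedral of order $2m$ with $m\geqslant3$ odd.

Let $g=\diag(\lambda,\mu)\in G$ have odd order. By smoothness, the equation contains one of $x^6$, $x^4z$, $x^5y$. Hence $\lambda^3=1$ or $\mu=\lambda^{-5}$. Likewise $\mu^3=1$ or $\lambda=\mu^{-5}$. It follows that $g^3$ is trivial or is a pseudo-reflection of order $5$. In the latter case Corollary~\ref{hurwitz} applies to $\langle g^3\rangle\lhd G$ with $r=4$. So $G$ is trivial, $\CG_3$, $\SG_3$, or cyclic of even order.

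If $G\cong\SG_3$, we may assume that it is generated by $\diag(\omega,\omega^2)$ and the swap of $x$ and $y$. Put $u=xy$ and $v=x^3+y^3$. Then $\XX/G$ is a surface $t^2-av^2=c(u,z)$ in $\Pro(2,2,3,3)$, where $c$ is a nonzero cubic form. The equation expresses $v^2/u^3$ through $z/u$ and $t/v$. So $\bigl((u:z),(v:t)\bigr)$ is a birational map to $\Pro^1\times\Pro^1$, and $X/G$ is good.

Let $G$ be diagonal and cyclic of even order, and let $N=\langle\diag(-1,1)\rangle$ be its subgroup of order $2$. The equation is $t^2=c(x^2,y^2,z)$ for a cubic form $c$. The map $(w:u:z:v)=(x^2:y^2:z:t/y)$ takes $X/N$ birationally onto the cubic surface
$$
X'\colon\quad uv^2=c(w,u,z).
$$
This cubic is smooth. Indeed, at a singular point we would have $c=c_w=uc_u=c_z=0$ with $(w,u,z)\neq0$, and this would give a singular point of $\XX$ with $t=0$.

By Proposition~\ref{DP3}, either $G=N$, or $|G|=6$ and an element $g=\diag(\lambda,\mu)$ of order $3$ acts on $\Pro^3$ with three distinct eigenvalues. These eigenvalues are $\lambda^2,\mu^2,1,\mu^2$, so $\lambda\neq1$ and $\mu\neq1$. Then $g$ acts nontrivially on both curves $x=0$ and $y=0$. Hence the involution is the only nontrivial element of $G$ that fixes a curve pointwise.
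\end{proof}

\section{Examples}

All our examples are defined over $\ka=\C(s)$. We use a theorem of Bogomolov and Prokhorov \cite[Theorem 1.1]{BP13}: if a group $\CG_p$ of prime order acts faithfully on a smooth projective rational complex surface $Z$ and fixes pointwise a curve of genus $g>0$, then $H^1(\CG_p,\Pic Z)\cong(\Z/p)^{2g}$.

\begin{lemma}\label{twist}
Let $G$ act on a complex del Pezzo surface $X_0$. Let $\tau$ be an automorphism of finite order $m$ that commutes with $G$ and induces an involution on $X_0/G$. Suppose that $\tau$ fixes pointwise a $G$-invariant curve $C$ such that $C/G$ has positive genus. Then the $G$-surface $X_0$ has a $\ka$-form $X$ such that $X/G$ has a smooth $\ka$-point and is not $\ka$-rational.
\end{lemma}

\begin{proof}
Let $X$ be the twist of $X_0$ in which a generator of $\Gal(\ka(s^{1/m})/\ka)$ acts by $\tau$. The group $G$ acts on $X$ over $\ka$, and $X/G$ is the corresponding twist of $X_0/G$. A general point of the image of $C$ is smooth and fixed by $\tau$, so it gives a smooth $\ka$-point. On the minimal resolution $Z$ of $X/G$, the group $\Gamma$ acts on $\Pic\overline Z$ through the involution induced by $\tau$. So $H^1(\Gamma,\Pic\overline Z)\neq0$.
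\end{proof}

\begin{example}\label{twists}
Lemma~\ref{twist} applies to the following data, and to all subgroups of the groups listed, including the trivial one.

(a) Let $X_0$ be given by $\sum_{i=1}^5x_i^2=x_1^2-x_2^2+2x_3^2-2x_4^2=0$, and let $\tau=\iota_5$. Let $G$ be $\langle\iota_{12},\iota_{13}\rangle$, or the group $\CG_4$ generated by the map $(x_2:-x_1:x_4:x_3:x_5)$, whose square is $\iota_{12}$. Both groups act freely on the elliptic curve $x_5=0$. This gives item (2).

(b) Let $X_0$ be the cubic $x^3+y^3+z^3+t^3=0$, and let $\tau$ swap $x$ and $y$. The group $\langle\diag(1,1,\omega,\omega^2)\rangle$ acts freely on the elliptic curve $x=y$. This gives item (3).

(c) Let $X_0$ be given by $t^2=x^4+y^4+z^4$, and let $\tau$ change the sign of $t$. Let $G$ be generated by $(-x:y:z:-t)$ or by $(y:z:x:t)$. These elements are not reflections. They have four and two fixed points on the quartic $t=0$, so its quotients have genus $1$. This gives $\CG_2$ and $\CG_3$ in item (4).

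(d) Keep the same $X_0$, and let $\tau$ multiply $z$ by $\ii$. Consider the groups of substitutions in $(x,y)$
$$
\DG_8=\langle(x,-y),\,(y,x)\rangle,\qquad Q_8=\langle(\ii x,-\ii y),\,(y,-x)\rangle .
$$
Let $G$ consist of the pairs $(A,\det A)$ with $A$ in one of them. Here we take only subgroups that contain $\tau^2=(-I,1)$, which is their only reflection. They preserve the form $(x\,dy-y\,dx)/t$ on the elliptic curve $z=0$. This gives $\CG_2$, $\CG_4$, $\CG_2^2$, $\DG_8$ and $Q_8$ in item (5).

(e) Let $X_0$ be given by $t^2=z^3+x^6+y^6$, and let $\tau$ change the sign of $t$. For a quadratic form $q(x,y)$, the form $q\,(x\,dy-y\,dx)/z^2$ is regular on the curve $t=0$. The group $\langle\diag(-\omega,\omega^2)\rangle\cong\CG_6$ preserves it for $q=xy$, and $\langle\diag(\omega,1)\rangle$ preserves it for $q=x^2$. This gives item (6), and item (7) both with and without a fixed curve.
\end{example}

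Only the group $\SG_3$ in item (4) is left.

\begin{example}\label{symmetric}
Let $X$ be the surface
$$
t^2=x^2y^2+z(x^3+y^3)+sz^4
$$
over $\ka$. The quartic is the generic member of a pencil and is smooth at the base points $z=xy=0$, so it is smooth by Bertini's theorem. The maps $(\omega x:\omega^2y:z:t)$ and $(y:x:z:-t)$ generate a group $G\cong\SG_3$ without reflections. A general $\ka$-point $(x:y:0:xy)$ gives a smooth $\ka$-point of $X/G$.

Put $z=1$, $\xi=x^2/y$ and $\eta=y^2/x$. The field $\ka(X)^{\CG_3}$ is generated by $\xi,\eta,t$. So $\ka(X)^G$ is generated by $u=\xi\eta$, $v=\xi+\eta$ and $\lambda=t/(\xi-\eta)$, subject to
$$
u^2+uv-\lambda^2v^2+4\lambda^2u+s=0.
$$
This is a conic bundle over the $\lambda$-line. Its discriminant $16\lambda^6-s(4\lambda^2+1)$ is irreducible over $\ka$ and defines a closed point of degree $6$ with residue field $\C(\lambda)$. The form $u^2+uv-\lambda^2v^2$ is irreducible over this field, so the two components of the fibre are conjugate. Hence a relatively minimal model has at least six singular fibres, that is, $K^2\leqslant2$. A relatively minimal conic bundle with $K^2\leqslant2$ is minimal \cite[Theorems 4 and 5]{Isk79}. By Theorem~\ref{ratcrit}, $X/G$ is not $\ka$-rational.
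\end{example}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X/G$ has a smooth $\ka$-point and is not $\ka$-rational. Then it is not good, so $d\leqslant4$ by Proposition~\ref{high}. Propositions~\ref{DP4}, \ref{DP3}, \ref{DP2} and~\ref{DP1} give the list and the assertion on fixed curves. The converse follows from Examples~\ref{twists} and~\ref{symmetric}, where the trivial subgroups in Example~\ref{twists}(a), (b), (c) and (e) give item (1).
\end{proof}

\end{document}
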